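\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[Trees with a pendant cycle]{Chromatic symmetric functions determine trees with a pendant cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Attach a cycle of length $\ell\geq 4$ to one vertex of an arbitrary tree. We prove that the resulting graph is determined, among all graphs, by its chromatic symmetric function. For $\ell=3$ this fails, although the graphs obtained are still distinguished from one another. For $\ell=2$, where the cycle collapses to an edge, the statement is Stanley's tree conjecture, which we do not settle. The proof differentiates the chromatic symmetric function at a root of the chromatic polynomial and applies Eisenstein's criterion in a cyclotomic field.
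\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{chromatic symmetric function} of a finite simple graph $G$ with vertex set $V$ is
$$X_G=\sum_{\kappa}\prod_{v\in V}x_{\kappa(v)},$$
where $\kappa$ runs over the proper colorings of $G$ by positive integers. Stanley's paper \cite{S}, which introduced this invariant, left two problems that have directed much of the later work. The first is the $e$-positivity of $X_G$ for incomparability graphs of $(3+1)$-free posets. After many partial results, among them the theorem of Cho and Hong for bounce number $3$ \cite{CH}, it was settled by Hikita \cite{Hi}. The positivity part of the graded refinement of Shareshian and Wachs \cite{SW} is proved in the preprint \cite{OAI}. The second problem is still open.

\begin{conjecture}[Stanley's tree conjecture]\label{conj:tree}
Non-isomorphic trees have different chromatic symmetric functions.
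\end{conjecture}

The conjecture holds for trees with at most $29$ vertices \cite{HJ} and for several families of restricted shape, such as spiders \cite{MMW} and caterpillars \cite{LS}. Orellana and Tomba recently reduced it to proper trees \cite{OT}.

For \emph{rooted} trees much more is known. Many polynomial invariants of a rooted tree factor over the branches at the root, the factors are irreducible, and the tree is recovered by induction. This argument goes back to Gordon and McMahon \cite{GM} and to Chaudhary and Gordon \cite{CG}; later versions are in \cite{AMZ, Liu, LW}. It does not apply directly to Conjecture~\ref{conj:tree}, because $X_G$ singles out no vertex.

One may hope that a cycle can serve as a root. This is not automatic: Orellana and Scott \cite{OS} found infinitely many pairs of non-isomorphic unicyclic graphs with equal chromatic symmetric functions. In the positive direction, Martin, Morin and Wagner \cite{MMW} proved that non-isomorphic \emph{squids} have different chromatic symmetric functions. A squid is a cycle with some paths attached at one of its vertices. Bingham et al.\ \cite{BJ} read off the length of the cycle, and further numerical data of a unicyclic graph, from the expansion of $X_G$ in the star basis.

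We replace the paths of a squid by an arbitrary tree, and we compare the result with all graphs.

\begin{definition}
A graph $G$ is \emph{determined by its chromatic symmetric function} if every graph $G'$ with $X_{G'}=X_G$ is isomorphic to $G$. For rooted graphs $H$ and $A$, we write $H\vee A$ for the graph obtained from their disjoint union by identifying the two roots. We regard the cycle $C_\ell$ of length $\ell$ as rooted at any one of its vertices.
\end{definition}

\begin{theorem}\label{thm:main}
For every $\ell\geq 4$ and every rooted tree $A$, the graph $C_\ell\vee A$ is determined by its chromatic symmetric function.
\end{theorem}

The theorem is false for $\ell=3$; see Example~\ref{ex:net}. If $C_2$ is read as a single edge, then the statement for $\ell=2$ is equivalent to Conjecture~\ref{conj:tree}. Our argument needs a prime divisor of $\ell-1$, so it falls short of the conjecture itself, and we prove no new case of it.

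The main step holds for many graphs other than cycles, including the triangle. We write $\chi_H(q)$ for the chromatic polynomial of $H$.

\begin{theorem}\label{thm:inj}
Let $H$ be a connected rooted graph that satisfies one of the following conditions.
\begin{enumerate}
\item $H$ is not bipartite.
\item Some block of $H$ is a cycle.
\item Some prime divides the coefficient of $q$ in $\chi_H(q)$ exactly once.
\end{enumerate}
If $A$ and $B$ are rooted trees with $X_{H\vee A}=X_{H\vee B}$, then $A$ and $B$ are isomorphic as rooted trees.
\end{theorem}

The idea is as follows. The derivatives of $X_G$ with respect to the power sums count connected vertex sets $W$, each weighted by the colorings of $G-W$. For trees this yields the subtree polynomial, which is determined by $X_G$ by a theorem of \cite{MMW}. We take the number of colors to be a root of $\chi_H$. Every $W$ that misses $H$ then has weight zero, and what remains determines a specialization of a rooted polynomial of $A$. Although no free parameter for the number of colors is left, the root can be chosen so that Eisenstein's criterion still applies. The rooted polynomial, and the use of Eisenstein's criterion for it, come from the work cited above, most directly from Liu \cite{Liu}. The new points are the way a chromatic root extracts this polynomial from an unrooted invariant, and the recognition of the graphs $C_\ell\vee A$ among all graphs.

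Section~\ref{sec:prelim} introduces the two polynomials that we use. Section~\ref{sec:expansion} relates them and proves Theorem~\ref{thm:inj}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, apart from two lemmas whose proofs are given in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

We write $|G|$ for the number of vertices of a graph $G$ and $c(G)$ for its number of components. A set $W$ of vertices is \emph{connected} if it is nonempty and the induced subgraph $G[W]$ is connected. A graph is \emph{unicyclic} if it is connected and has exactly one cycle.

Let $p_k=\sum_i x_i^k$. The $p_k$ are algebraically independent, and we regard $X_G$ as a polynomial in them.

\begin{proposition}[Theorem 2.5 in \cite{S}]\label{prop:p}
For a graph $G=(V,E)$,
$$X_G=\sum_{S\subseteq E}(-1)^{|S|}\,p_{\lambda(S)},$$
where $\lambda(S)$ lists the sizes of the components of $(V,S)$.
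\end{proposition}

Setting every $p_k$ equal to $q$ turns this into Whitney's formula for $\chi_G(q)$.

\begin{definition}
For a connected graph $K$, let $N(K)$ be $(-1)^{|K|-1}$ times the coefficient of $q$ in $\chi_K(q)$. For any graph $K$, let
$$\psi_K(\e)=(\e-1)^{|K|}\,\chi_K\!\left(\frac{\e}{\e-1}\right)\in\Z[\e].$$
In particular $\psi_K=1$ when $K$ has no vertices.
\end{definition}

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item $\psi$ is multiplicative on disjoint unions. Attaching a new leaf changes neither $\psi$ nor $N$.
\item If $K$ is a forest, then $\psi_K=\e^{c(K)}$. If $K$ is a tree, then $N(K)=1$.
\item If $K$ is unicyclic with a cycle of length $\ell$, then $\psi_K=1-(1-\e)^{\ell-1}$ and $N(K)=\ell-1$.
\item If $K$ is connected, then $\psi_K=\e f(\e)$ with $f\in\Z[\e]$, $f(0)=N(K)>0$ and $f(1)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q=\e/(\e-1)$, so that $(q-1)(\e-1)=1$. A new leaf multiplies the chromatic polynomial by $q-1$, which gives (1). A single vertex has $\psi=\e$ and $N=1$, which gives (2). Part (3) follows from (1) and $\chi_{C_\ell}(q)=(q-1)^\ell+(-1)^\ell(q-1)$. For (4), recall that $\chi_K$ is monic of degree $|K|$ and has constant term zero, and that its linear coefficient is nonzero of sign $(-1)^{|K|-1}$ when $K$ is connected.
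\end{proof}

By Whitney's formula, the sum of $(-1)^{|S|}$ over the connected spanning edge sets $S$ of $K$ is $(-1)^{|K|-1}N(K)$. Grouping the terms of Proposition~\ref{prop:p} by the components of $(V,S)$ therefore gives
\begin{equation}\label{eq:partition}
X_G=\sum_{\{W_1,\dots,W_m\}}\ \prod_{i=1}^m(-1)^{|W_i|-1}N(G[W_i])\,p_{|W_i|},
\end{equation}
where the sum is over the partitions of $V$ into connected sets.

\begin{definition}
For a graph $G$, let
$$\Psi_G(s,\e)=\sum_{W\text{ connected}}N(G[W])\,s^{|W|}\,\psi_{G-W}(\e)\ \in\ \Z[s,\e].$$
\end{definition}

\begin{lemma}\label{lem:Psi}
$X_G$ determines $\Psi_G$.
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:partition} with respect to $p_k$ selects one part of size $k$. Hence
$$\frac{\partial X_G}{\partial p_k}=(-1)^{k-1}\sum_{\substack{W\text{ connected}\\ |W|=k}}N(G[W])\,X_{G-W}.$$
Set every $p_j$ equal to $\e/(\e-1)$ and multiply by $(-1)^{k-1}(\e-1)^{n-k}$, where $n=|G|$ is the degree of $X_G$. The result is the coefficient of $s^k$ in $\Psi_G$.
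\end{proof}

\begin{definition}
For a rooted tree $A$ with root $r$, let
$$R_A(s,\e)=\sum_{\substack{W\text{ connected}\\ r\in W}}s^{|W|}\,\e^{c(A-W)}.$$
The \emph{branches} of $A$ are the components of $A-r$, each rooted at its neighbor of $r$.
\end{definition}

A connected set containing $r$ either misses a given branch, which is then one component of the complement, or meets it in a connected set containing its root. If the branches are $A_1,\dots,A_d$, it follows that
\begin{equation}\label{eq:rec}
R_A=s\prod_{i=1}^d\,(R_{A_i}+\e).
\end{equation}

The next lemma is the irreducibility argument of \cite{Liu}, carried out over a discrete valuation ring.

\begin{lemma}\label{lem:eisenstein}
Let $\cO$ be a discrete valuation ring with uniformizer $\pi$. If rooted trees $A$ and $B$ satisfy $R_A(s,\pi)=R_B(s,\pi)$ in $\cO[s]$, then they are isomorphic.
\end{lemma}

\begin{proof}
Let $D$ be any rooted tree. In the sum defining $R_D$, the full vertex set contributes $s^{|D|}$, and every other term has smaller degree in $s$ and is divisible by $s\e$. Thus $R_D(s,\pi)+\pi$ is monic, is congruent to $s^{|D|}$ modulo $\pi$, and has constant term $\pi$. By Eisenstein's criterion it is irreducible over the fraction field of $\cO$.

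Therefore \eqref{eq:rec}, at $\e=\pi$, is the factorization of $R_A(s,\pi)$ into monic irreducible polynomials. By uniqueness of factorization, the branches of $A$ and $B$ can be paired so that $R_{A_i}(s,\pi)=R_{B_i}(s,\pi)$ for all $i$. By induction on the number of vertices $A_i\cong B_i$, and hence $A\cong B$.
\end{proof}

\section{Expansion of $\Psi_G$ when $G=H\vee A$}\label{sec:expansion}

Fix a connected graph $H$ with root $r$, and put
$$a_H=\sum_{W\ni r}N(H[W])\,s^{|W|-1}\,\psi_{H-W},\qquad
b_H=\sum_{W\not\ni r}N(H[W])\,s^{|W|}\,\psi_{H-W}.$$
Both sums are over connected sets of $H$. As a polynomial in $s$, $a_H$ has leading term $N(H)s^{|H|-1}$.

\begin{proposition}\label{prop:glue}
For every rooted tree $A$ there is a polynomial $L_A\in\Z[s,\e]$, independent of $H$, such that
\begin{equation}\label{eq:glue}
\Psi_{H\vee A}=a_H\,R_A+b_H+\psi_H\,L_A.
\end{equation}
\end{proposition}

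\begin{proof}
Write $G=H\vee A$, and let $r$ also denote the common root. There are three kinds of connected sets $W$ in $G$.

Suppose that $r\in W$. Then $W=W_1\cup W_2$, where $W_1$ and $W_2$ are arbitrary connected sets of $H$ and $A$ containing $r$, and $|W|=|W_1|+|W_2|-1$. The graph $G[W]$ arises from $H[W_1]$ by attaching leaves one after another, and $G-W$ is the disjoint union of $H-W_1$ and the forest $A-W_2$. By Lemma~\ref{lem:basic},
$$N(G[W])=N(H[W_1]),\qquad \psi_{G-W}=\psi_{H-W_1}\,\e^{c(A-W_2)}.$$
These sets contribute $a_HR_A$.

Suppose that $W$ lies in $H-r$. Then $G-W=(H-W)\vee A$, so $\psi_{G-W}=\psi_{H-W}$. These sets contribute $b_H$.

Suppose finally that $W$ lies in $A-r$. Then $N(G[W])=1$. One component of $G-W$ is $H$ with a tree attached at $r$, and the other $c(A-W)-1$ components are trees. These sets contribute $\psi_HL_A$, where
$$L_A=\sum_{W}s^{|W|}\,\e^{c(A-W)-1},$$
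summed over the connected sets of $A-r$.
\end{proof}

We now look for a value of $\e$ that removes the last term of \eqref{eq:glue} and to which Lemma~\ref{lem:eisenstein} applies.

\begin{lemma}\label{lem:root}
If $H$ satisfies one of the conditions of Theorem~\ref{thm:inj}, then there is a discrete valuation ring $\cO$ of characteristic zero with a uniformizer $\pi$ such that $\psi_H(\pi)=0$.
\end{lemma}

\begin{proof}
(1) We have $\psi_H(2)=\chi_H(2)=0$. Take $\cO=\Z_{(2)}$ and $\pi=2$.

(2) Let the block be a cycle of length $\ell\geq3$. Choose a prime $p$ dividing $\ell-1$ and a primitive $p$th root of unity $\zeta$. The ring $\Z[\zeta]$ is the ring of integers of $\Q(\zeta)$, and $\pi=1-\zeta$ generates a prime ideal in it \cite[Chapter 1]{Wa}. Let $\cO$ be the localization at this ideal. By Lemma~\ref{lem:basic}(3),
$$\psi_{C_\ell}(\pi)=1-\zeta^{\ell-1}=0,$$
so the nonzero number $\pi/(\pi-1)$ is a root of $\chi_{C_\ell}$. The polynomial $\chi_H(q)$ is the product of the chromatic polynomials of the blocks, divided by a power of $q$. Hence $\psi_H(\pi)=0$.

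(3) Write $\psi_H=\e f(\e)$ as in Lemma~\ref{lem:basic}(4), and let $p$ divide $f(0)$ exactly once. Since $f(1)=1$, we have $f\equiv\e^k g\pmod p$ with $k\geq1$ and $g(0)\not\equiv0$. By Hensel's lemma, $f=f_1f_2$ over the $p$-adic integers $\Z_p$, where $f_1$ is monic, $f_1\equiv\e^k\pmod p$, and $f_2(0)$ is a unit. Then $p$ divides $f_1(0)$ exactly once, so $f_1$ is an Eisenstein polynomial. Thus $\cO=\Z_p[\e]/(f_1)$ is a discrete valuation ring, and the class $\pi$ of $\e$ is a uniformizer with $\psi_H(\pi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inj}]
By Lemma~\ref{lem:Psi} we have $\Psi_{H\vee A}=\Psi_{H\vee B}$. Take $\cO$ and $\pi$ from Lemma~\ref{lem:root}, and set $\e=\pi$ in \eqref{eq:glue}. This gives
$$a_H(s,\pi)\,R_A(s,\pi)=a_H(s,\pi)\,R_B(s,\pi)\qquad\text{in }\cO[s].$$
The leading coefficient of $a_H(s,\pi)$ is the positive integer $N(H)$, so this factor can be cancelled. Lemma~\ref{lem:eisenstein} now gives $A\cong B$.
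\end{proof}

\begin{example}\label{ex:net}
For $H=C_3$ we have $a_H=2s^2+2\e s+\e$ and $b_H=\e(s^2+2s)$. Hence
$$\Psi_{C_3\vee A}(s,2)=2(s+1)^2\bigl(R_A(s,2)+1\bigr)-2.$$
Let $A$ be the path on four vertices, rooted at an inner vertex. Then
$$R_A(s,2)=s(s+2)(s^2+2s+2),$$
and the two Eisenstein factors display the two branches.

By Theorem~\ref{thm:inj}, no other graph $C_3\vee B$ has the same chromatic symmetric function as $C_3\vee A$. However, the \emph{net}, a triangle with one leaf at each vertex, does. For both graphs \eqref{eq:partition} gives
$$p_1^6-6p_2p_1^4+6p_2^2p_1^2-p_2^3+8p_3p_1^3-6p_3p_2p_1-9p_4p_1^2+3p_4p_2+6p_5p_1-2p_6 .$$
Coincidences of this kind among graphs with a triangle are studied in \cite{OS}.
\end{example}

When $H$ is a tree, $\psi_H=\e$ and no suitable root exists. The last term of \eqref{eq:glue} can then be removed by using two chromatic symmetric functions.

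\begin{proposition}\label{prop:two}
Let $H_1$ and $H_2$ be non-isomorphic rooted trees. Then the pair $(X_{H_1\vee A},X_{H_2\vee A})$ determines the rooted tree $A$. In particular, a tree $T$ is determined by $X_T$ together with $X_{T-v}$ for any one leaf $v$.
\end{proposition}

\begin{proof}
Here $a_{H_i}=R_{H_i}/s$ and $\psi_{H_i}=\e$, so
$$\Psi_{H_1\vee A}-\Psi_{H_2\vee A}=s^{-1}(R_{H_1}-R_{H_2})\,R_A+b_{H_1}-b_{H_2}.$$
Apply Lemma~\ref{lem:eisenstein} with $\cO=\Q[\e]_{(\e)}$ and $\pi=\e$. It shows first that $R_{H_1}\neq R_{H_2}$, so that $R_A$ is determined, and then that $A$ is determined. For the last assertion, let $H_1$ be an edge and $H_2$ a single vertex.
\end{proof}

\section{Proof of uniqueness when $\ell\geq4$}\label{sec:main}

To deduce Theorem~\ref{thm:main}, we must show that a graph with the same chromatic symmetric function as $C_\ell\vee A$ has the form $C_\ell\vee B$. This is the step that fails in Example~\ref{ex:net}.

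\begin{definition}
Let $G$ be a unicyclic graph with $n$ vertices and cycle $C$.
\begin{enumerate}
\item Deleting the edges of $C$ leaves one tree for each vertex $v$ of $C$. The \emph{weight} of $v$ is the number of vertices of this tree. We also put $d_v=\deg v-2$.
\item Deleting two edges of $C$ leaves two trees. For $1\leq j<n/2$, let $\alpha_j(G)$ be the number of pairs of edges of $C$ for which one of the two trees has $j$ vertices.
\end{enumerate}
\end{definition}

A vertex of weight $1$ has $d_v=0$, and a vertex of weight $w\geq2$ has $1\leq d_v\leq w-1$.

In the next two lemmas, $G$ and $G'$ are unicyclic graphs on $n$ vertices with $X_G=X_{G'}$, whose cycles $C$ and $C'$ have length $\ell$. The first lemma is close in spirit to the coefficient computations of \cite{MMW, BJ}. Both are proved in Section~\ref{sec:proofs}.

\begin{lemma}\label{lem:cong}
For $1\leq j<n/2$, we have $\alpha_j(G)\equiv\alpha_j(G')\pmod{\ell-1}$.
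\end{lemma}

\begin{lemma}\label{lem:deg}
If $\e$ is a nonzero complex number with $(1-\e)^{\ell-1}=1$, then
$$\sum_{v\in C}\e^{d_v}=\sum_{v\in C'}\e^{d_v}.$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G=C_\ell\vee A$ have $n$ vertices, and suppose that $X_{G'}=X_G$. The two graphs have the same chromatic polynomial, and hence the same numbers of vertices, edges and components. So $G'$ is unicyclic, and its cycle $C'$ has length $\ell$ by Lemma~\ref{lem:basic}(3). If $n=\ell$ there is nothing more to prove, so we assume that $n>\ell$.

The number $\alpha_1$ counts the cycle vertices of weight $1$. Thus $\alpha_1(G)=\ell-1$ and $\alpha_1(G')\leq\ell-1$. By Lemma~\ref{lem:cong}, $\alpha_1(G')$ is either $\ell-1$ or $0$. If it is $\ell-1$, then $G'=C_\ell\vee B$ for a rooted tree $B$, and Theorem~\ref{thm:inj} gives $G'\cong G$.

Suppose instead that $\alpha_1(G')=0$. We derive a contradiction. Every vertex of $C'$ has weight at least $2$, so $n\geq2\ell\geq8$.

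When two cycle edges of $G$ are deleted, the tree that avoids $A$ is a path with $j$ vertices, where $1\leq j\leq\ell-1<n/2$. Each value of $j$ arises from $\ell-j$ pairs of edges. Hence $\alpha_2(G)=\ell-2$ and $\alpha_3(G)=\ell-3$. Both numbers lie between $0$ and $\ell-2$, so Lemma~\ref{lem:cong} gives
$$\alpha_2(G')\geq\ell-2,\qquad \alpha_3(G')\geq\ell-3.$$
When two cycle edges of $G'$ are deleted, a resulting tree with at most three vertices contains only one vertex of $C'$. Consequently,
\begin{equation}\label{eq:weights}
\text{$C'$ has at least $\ell-2$ vertices of weight $2$ and at least $\ell-3$ of weight $3$.}
\end{equation}
Let $d\geq1$ be the number of branches of $A$. Lemma~\ref{lem:deg} says that
\begin{equation}\label{eq:deg}
\sum_{v\in C'}\e^{d_v}=\ell-1+\e^d\qquad\text{whenever $\e\neq0$ and $(1-\e)^{\ell-1}=1$.}
\end{equation}

\medskip
\noindent\textbf{Case I: $\ell\geq6$.} By \eqref{eq:weights}, $C'$ has at least $2\ell-5>\ell$ vertices, which is impossible.

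\medskip
\noindent\textbf{Case II: $\ell=5$.} By \eqref{eq:weights} the weights on $C'$ are $2,2,2,3,3$. So \eqref{eq:deg} reads
$$3\e+\e^a+\e^b=4+\e^d,\qquad a,b\in\{1,2\}.$$
At $\e=2$ the left side is $10$, $12$ or $14$. Only $12$ has the form $4+2^d$, so $\{a,b\}=\{1,2\}$ and $d=3$. At $\e=1-i$ the left side is then $4-6i$, while the right side is $2-2i$.

\medskip
\noindent\textbf{Case III: $\ell=4$.} Three of the weights on $C'$ are $2,2,3$, and the fourth is at least $2$. So \eqref{eq:deg} reads
$$2\e+\e^a+\e^b=3+\e^d,\qquad a\in\{1,2\},\quad b\geq1.$$
Take $\e=1-\zeta$, where $\zeta$ is a primitive cube root of unity. Then $3=3\e-\e^2$, and the equation becomes
\begin{equation}\label{eq:four}
\e^2+\e^a+\e^b=\e+\e^d.
\end{equation}
We use the valuation on $\Z[\zeta]$ at the prime $\e$, for which $2$ has valuation zero. A sum $\e^j+\e^k$ has valuation $\min(j,k)$, and it is different from $\e^{\min(j,k)}$. Hence a sum of two powers of $\e$ is never a power of $\e$.

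If $a=1$, then \eqref{eq:four} gives $\e^2+\e^b=\e^d$, which is impossible. If $a=2$, then $b=1$, because the right side of \eqref{eq:four} has valuation $1$. This gives $\e^2+\e^2=\e^d$, which is again impossible.

\medskip
Thus $\alpha_1(G')\neq0$, and the theorem follows.
\end{proof}

\section{Proofs of the lemmas in Section~\ref{sec:main}}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:cong}]
By \eqref{eq:partition}, the coefficient of $p_jp_{n-j}$ in $X_G$ is
$$(-1)^n\sum_W N(G[W])\,N(G-W),$$
summed over the sets $W$ of size $j$ such that $W$ and its complement are both connected. The edges between such a set and its complement form a minimal edge cut. In a unicyclic graph, a minimal edge cut is either a bridge or a pair of edges of the cycle.

For a bridge, one side is a tree and the other is unicyclic, so the term is $\ell-1$ by Lemma~\ref{lem:basic}. For a pair of cycle edges, both sides are trees and the term is $1$. The coefficient is therefore congruent to $(-1)^n\alpha_j(G)$ modulo $\ell-1$. The same holds for $G'$.
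\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:deg}]
The coefficient of $s$ in $\Psi_G$ is $\sum_v\psi_{G-v}(\e)$, summed over all vertices. If $v$ is not on $C$, then $G-v$ has a unicyclic component. In that case $\psi_{G-v}$ has the factor $1-(1-\e)^{\ell-1}$, which vanishes at the given $\e$. If $v$ is on $C$, then $G-v$ is a forest with $d_v+1$ components. So the coefficient takes the value $\e\sum_{v\in C}\e^{d_v}$. The same holds for $G'$, and $\Psi_G=\Psi_{G'}$ by Lemma~\ref{lem:Psi}. Dividing by $\e$ finishes the proof.
\end{proof}

\section{Concluding remarks}

\begin{enumerate}
\item Equation \eqref{eq:glue} shows what separates Theorem~\ref{thm:main} from Conjecture~\ref{conj:tree}. For a tree $H$, the term $\psi_HL_A$ can be removed by specialization only at $\e=0$, and $R_A(s,0)=s^{|A|}$ records nothing but the size of $A$. By Proposition~\ref{prop:two}, the conjecture is equivalent to the following statement: if $T$ and $T'$ are trees with at least two vertices and $X_T=X_{T'}$, then $X_{T-v}=X_{T'-v'}$ for some leaves $v$ and $v'$.

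\item We do not know whether Theorem~\ref{thm:inj} holds for every connected rooted graph $H$ that contains a cycle. The remaining graphs are bipartite, have no cycle as a block, and have every prime factor of $N(H)$ repeated.

\item It would be interesting to list the rooted trees $A$ for which $C_3\vee A$ is not determined by its chromatic symmetric function. By Theorem~\ref{thm:inj} and Lemma~\ref{lem:cong}, any other graph with the same function is unicyclic and has a nontrivial tree at each vertex of its triangle, as the net does.
\end{enumerate}

\end{document}
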